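\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\sbal}{s_{\mathrm{bal}}}
\newcommand{\hsbal}{\hat s_{\mathrm{bal}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Ensemble equivalence and block structure\\ for dense graphs at high edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider dense random graphs with constraints on the numbers of edges and triangles. We solve the variational problem of the canonical ensemble on a full half-plane of parameters: once the edge parameter exceeds a constant, every maximiser consists of equal and interchangeable blocks, whatever the triangle parameter. This yields infinitely many first-order phase transitions and a complete criterion for ensemble equivalence at high edge density. Equivalence turns out to hold on infinitely many open sets of frustrated constraints. We also determine the structure of the microcanonical ensemble in all but a vanishing fraction of the high-density region below the Erd\H{o}s-R\'enyi curve, and compute the relative entropy there to leading order. In particular, every block structure $A(k,0)$ and $B(j,1)$ conjectured by Kenyon, Radin, Ren and Sadun is optimal on an open set of constraints.
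\end{abstract}

\section{Introduction}

Section~\ref{S1.1} describes the problem, Section~\ref{S1.2} reviews earlier work, and Section~\ref{S1.3} gives the plan of the paper.

\subsection{Background and motivation}\label{S1.1}

A random graph with edge density $T_1$ and triangle density $T_2$ can be defined in two ways. The \emph{microcanonical ensemble} imposes these values on each graph. The \emph{canonical ensemble}, which is the edge-triangle exponential random graph model, imposes them on average. Den Hollander, Mandjes, Roccaverde and Starreveld~\cite{HMRS} wrote the specific relative entropy $s_\infty$ of the two ensembles as the gap between two variational problems on graphons. They proposed that equivalence breaks, i.e., $s_\infty>0$, when the constraints are \emph{frustrated}. They left open what frustrated canonical graphs look like, and whether equivalence holds in a region below the Erd\H{o}s-R\'enyi curve $T_2=T_1^3$.

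The difficulty is that, when triangles are suppressed, neither variational problem reduces to constant graphons. Simulations~\cite{KRRS} show infinite families of phases accumulating at $T_1=1$. In the present paper we treat this high-density regime, uniformly in the number of blocks. We find that the canonical ensemble always picks a \emph{balanced} block model, which may have a single block. The microcanonical ensemble agrees with it on infinitely many open sets. In the bulk of the region below the curve, it instead separates into an ordered part and a disordered part within one graph. This separation is what $s_\infty$ measures there.

\subsection{Relevant literature}\label{S1.2}

The variational problems come from Chatterjee and Varadhan~\cite{CV}, Chatterjee and Diaconis~\cite{CD}, and Radin and Sadun~\cite{RS13}. For the link between equivalence and concavity of the entropy, see Touchette~\cite{T}. Breaking of equivalence near the Erd\H{o}s-R\'enyi curve and under a single constraint is studied in \cite{HMRS2} and \cite{HM}.

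For the canonical ensemble, the closest earlier work is by Yin, Rinaldo and Fadnavis~\cite{YRF}. They show that maximisers converge to Tur\'an graphons when the parameters diverge along straight lines, but do not identify them at finite parameters. At the opposite, sparse, end, Kwan and Pham~\cite{KP} and Huang and Li~\cite{HL} recently solved limiting problems whose optimisers have at most two blocks.

For the microcanonical ensemble, Kenyon, Radin, Ren and Sadun~\cite{KRRS} conjectured three infinite families of phases below the curve, called $A(k,0)$, $B(j,1)$ and $C(j,2)$. Neeman, Radin and Sadun~\cite{NRS1,NRS2} established $B(1,1)$ and $A(2,0)$ on open sets. Radin and Sadun~\cite{RS24} established the phases along the scallops of the lower boundary. At low density the conjectured picture needs corrections~\cite{DS}.

We use three ideas from elsewhere. The optimality of individual rows is a form of Zykov symmetrisation, and appears as maximisation of `worth' in~\cite{RS24}. Lemma~\ref{lem:tri} is a weighted version of the counting behind Goodman's bound~\cite{G}. That disjoint cliques are the cheapest source of triangles under a degree constraint is known from sparse regular graphs~\cite{BD}.

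\subsection{Outline}\label{S1.3}

Section~\ref{S2} contains the definitions and Section~\ref{S3} the main theorems. Section~\ref{S4} proves an upper bound on the free energy that is precise enough to detect a single misplaced block. Section~\ref{S5} turns approximate block structure into exact block structure. Sections~\ref{S6} and~\ref{S7} apply these tools to the two ensembles.

\section{Key notions}\label{S2}

In Section~\ref{S2.1} we introduce the variational problems, in Section~\ref{S2.2} the ensembles, and in Section~\ref{S2.3} the coordinates used in the proofs.

\subsection{Graphons}\label{S2.1}

A graphon is a symmetric measurable function $h\colon[0,1]^2\to[0,1]$, which we also view as an integral operator. Graphons are considered up to null sets and relabelling. Let $T(h)=(T_1(h),T_2(h))$ be the edge and triangle densities, and let $\cR$ be the range of $T$. Put
\[
S(v)=-v\log v-(1-v)\log(1-v),\qquad S(h)=\iint S(h(x,y))\,\dd x\,\dd y,
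\]
and let $\sigma(L)=\eee^L/(1+\eee^L)$, with inverse $\logit$. For $\theta\in\R^2$ and $T^*\in\cR$, define
\begin{gather*}
\psi(\theta)=\max_h\big[\theta\cdot T(h)+\tfrac12S(h)\big],\qquad
s(T^*)=\max_{h\colon T(h)=T^*}\tfrac12S(h),\\
\hat s(T^*)=\inf_\theta\big[\psi(\theta)-\theta\cdot T^*\big].
\end{gather*}
The maxima exist because graphon space is compact in the cut metric, $T$ is continuous and $S$ is upper semi-continuous~\cite{CV}. We call the optimisers \emph{$\theta$-maximisers} and \emph{entropy maximisers}, respectively. For $\theta_2\ge0$ all $\theta$-maximisers are constant \cite[Theorem 4.1]{CD}.

A graphon is \emph{$k$-balanced}, or of type $A(k,0)$, when it has $k$ blocks of measure $1/k$, one value inside the blocks, and a larger value between them. Constants are $1$-balanced. The values $0$ and $1$ give the \emph{Tur\'an graphon}. For $k\ge2$, the only $k$-balanced graphon $h_{k,T}$ with densities $T$ has the values
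\begin{equation}\label{bal}
T_1-(k-1)\zeta\ \text{ inside},\qquad T_1+\zeta\ \text{ between},\qquad \zeta=\Big(\frac{T_1^3-T_2}{k-1}\Big)^{1/3},
\end{equation}
provided that these lie in $[0,1]$. Let $\sbal(T)$ be the largest value of $\frac12S$ over balanced graphons with densities $T$, with $\max\emptyset=-\infty$. By \eqref{bal} this is an explicit function. Let $\hsbal$ be its concave envelope.

A graphon is of type $B(j,1)$ when it is constant on the products of blocks $B_0,B_1,\dots,B_j$ of positive measure, where $B_1,\dots,B_j$ have equal measure and can be permuted without changing the graphon.

\subsection{Ensembles and relative entropy}\label{S2.2}

Let $T^*\in\operatorname{int}\cR$. On graphs $G$ with $n$ vertices, the canonical ensemble is
\[
\mathrm P_{\rm can}(G)=\exp\big(n^2[\theta^{(n)}\cdot T(G)-\psi_n(\theta^{(n)})]\big),
\]
where $\psi_n$ normalises and $\theta^{(n)}$ is tuned so that $T(G)$ has mean $T^*$. As in~\cite{RS13}, the microcanonical ensemble is uniform on $\Omega=\{G\colon|T(G)-T^*|<\epsilon\}$. Let $S_n$ be its relative entropy with respect to $\mathrm P_{\rm can}$, and put $s_\infty=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}n^{-2}S_n$. The ensembles are \emph{equivalent} when $s_\infty=0$. The next lemma is the formula of \cite[Theorem 3.4]{HMRS}, in a form that does not require $\theta^{(n)}$ to converge.

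\begin{lemma}\label{lem:var}
$s_\infty=\hat s(T^*)-s(T^*)$. The sequence $\theta^{(n)}$ is bounded, and its limit points attain the infimum defining $\hat s(T^*)$. If $\theta$ attains this infimum, then $T^*$ is a convex combination of the densities of $\theta$-maximisers.
\end{lemma}

\begin{proof}
The vector $\theta^{(n)}$ minimises the convex function $\psi_n(\theta)-\theta\cdot T^*$. This function is at least $c|\theta|$ for large $n$, because $T^*$ is interior. By \cite[Theorem 3.1]{CD}, $\psi_n\to\psi$, and by convexity the convergence is locally uniform. This gives the second claim, and
\[
n^{-2}S_n=-n^{-2}\log|\Omega|+\hat s(T^*)+O(\epsilon)+o(1).
\]
By the large deviation principle of~\cite{CV}, $n^{-2}\log|\Omega|\to s(T^*)$ in the iterated limit. Finally, $T^*$ lies in the subdifferential of $\psi$ at $\theta$, which is the convex hull of the densities of the $\theta$-maximisers.
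\end{proof}

Thus $s_\infty=0$ if and only if some $\theta$-maximiser has densities $T^*$. In that case all entropy maximisers at $T^*$ are $\theta$-maximisers.

\subsection{Complement and stationarity}\label{S2.3}

In the proofs we work with $W=1-h$. Write $w_x=W(x,\cdot)$, $d_x=\int w_x$ and
\[
p=\int d,\qquad \tau_x=\ip{w_x}{Ww_x},\qquad t=\int\tau,\qquad Q=3\int d^2-t.
\]
Then $T_1=1-p$ and $T_2=1-3p+Q$. With $\alpha=2\theta_1$, $b=-6\theta_2$ and $\gamma=b-\alpha$, the $\theta$-maximisers are the complements of the maximisers of
\[
F(W)=F_{\gamma,b}(W)=S(W)+\gamma p-\tfrac b3Q.
\]
A \emph{clique} is a block on which $W$ is close to $1$. For $f\colon[0,1]\to[0,1]$, put
\[
\Phi(f)=\int S(f)+\gamma\int f-\frac b2\Big(\int f\Big)^2-b\ip fd+\frac b2\ip f{Wf},
\]
and let $\lambda=\int\Phi(w_x)\,\dd x=S(W)+\gamma p-\frac b2Q$. We call $W$ \emph{stationary} for $(\gamma,b)$ when $\Phi(f)\le\lambda$ for all $f$.

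\begin{lemma}\label{lem:stat}
Maximisers of $F$ are stationary. If $W$ is stationary, then almost everywhere $\Phi(w_x)=\lambda$ and
\begin{equation}\label{EL}
L(x,y):=\logit W(x,y)=\gamma-b(d_x+d_y)+b\ip{w_x}{w_y}.
\end{equation}
\end{lemma}

\begin{proof}
Add a block of measure $\epsilon$ with row $f$, and shrink the rest by the factor $1-\epsilon$. The derivative of $F$ at $\epsilon=0$ is $2(\Phi(f)-\lambda)$, which gives the first claim. If $W$ is stationary, then $\Phi(w_x)$ is at most $\lambda$ and has mean $\lambda$, so almost every row maximises $\Phi$. Since $S'$ is infinite at $0$ and $1$, such a row takes values in $(0,1)$, and \eqref{EL} is its Euler-Lagrange equation.
\end{proof}

\section{Main theorems}\label{S3}

The first theorem concerns the canonical ensemble. Recall that $\gamma=-6\theta_2-2\theta_1$.

\begin{theorem}\label{thm:can}
There is a constant $\theta_*$ such that, for all $\theta_1\ge\theta_*$ and all $\theta_2\in\R$, every $\theta$-maximiser is balanced. Moreover, the following hold for each $\epsilon>0$ as $\theta_1\to\infty$.
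\begin{itemize}
\item[{\rm(a)}] If $\gamma\le(2+\sqrt6-\epsilon)\log\theta_1$, then the maximisers are constant.
\item[{\rm(b)}] If $\gamma\ge(2+\sqrt6+\epsilon)\log\theta_1$, then they have $k\ge2$ blocks, with $k\sim8|\theta_2|/\gamma$ when $\gamma/\theta_2\to0$.
\item[{\rm(c)}] Fix $k\ge2$ and put $a_k=3-\frac{2(2k+1)}{k(k+1)}$. For every sufficiently negative $\theta_2$ there is a $\theta_1=(a_k+o(1))|\theta_2|$ at which a $k$-balanced and a $(k+1)$-balanced graphon are both maximisers, and $\psi$ is not differentiable.
\end{itemize}
\end{theorem}

The second theorem decides when the ensembles are equivalent.

\begin{theorem}\label{thm:eq}
\begin{itemize}
\item[{\rm(a)}] For every $k\ge2$ there is an open set $\cA_k\subset\cR$ below the Erd\H{o}s-R\'enyi curve on which $s_\infty=0$ and $h_{k,T^*}$ is the unique entropy maximiser. Its closure contains the densities of the Tur\'an graphon with $k$ blocks.
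\item[{\rm(b)}] Let $T^*\in\operatorname{int}\cR$ with $T_1^*\ge\sigma(2\theta_*)$. Then $\hat s(T^*)=\hsbal(T^*)$, and
\[
s_\infty=0\quad\Longleftrightarrow\quad\sbal(T^*)=\hsbal(T^*).
\]
Under $\mathrm P_{\rm can}$, the cut distance to the set of balanced graphons tends to $0$ in probability.
\end{itemize}
\end{theorem}

The third theorem concerns the microcanonical ensemble. Write
\[
T_1^*=1-p,\qquad T_2^*=T_1^{*3}-up^2.
\]
As $p\downarrow0$, the part of $\cR$ below the curve corresponds to $0<u\le1+o(1)$. Put
\[
r_*=\sqrt{\frac23},\qquad m_*=p\sqrt{\frac{3-u}2},\qquad \xi_*=\frac{\sqrt{3/(3-u)}-1}{\sqrt{3/2}-1}.
\]

\begin{theorem}\label{thm:mic}
Let $p\downarrow0$ with $\limsup u<1$. Suppose that $u/p\to\infty$, or that $u/p\to(9-3\sqrt6)j_0$ for some $j_0\in\N$. Then, eventually, every entropy maximiser is of type $B(j,1)$, with
\[
|B_1|\sim m_*,\qquad j\sim\xi_*/m_*.
\]
In the second case this means $j=j_0$. The maximiser tends to $0$ on $B_1\times B_1$, and to $1$ on $B_0\times B_0$ and between distinct blocks. Furthermore,
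\begin{equation}\label{sinf}
s_\infty=\frac p2\sqrt{1-\frac u3}\;(1-\xi_*)\log\frac1{1-\xi_*}+o(p).
\end{equation}
\end{theorem}

In particular, for every $j\in\N$ there is a non-empty open set of constraints on which all entropy maximisers are of type $B(j,1)$. The typical graphs can be described as follows.
\begin{itemize}
\item On $\cA_k$, both ensembles produce the same stochastic block model with $k$ equal parts.
\item For fixed $u\in(0,1)$ and small $p$, a microcanonical graph places a fraction close to $\xi_*$ of its vertices in nearly independent sets of equal size. The other vertices span an Erd\H{o}s-R\'enyi graph. The canonical ensemble cannot produce such a graph, and instead mixes different balanced models.
\end{itemize}

\begin{remark}
{\rm For $k\ge3$, $\cA_k$ contains points with $T_2^*>\frac18$ and $T_2^*\ne T_1^{*3}$. Hence frustration does not imply breaking of equivalence, and \cite[Theorem 4.1(II)(b)]{HMRS} does not hold as stated. Its proof uses that the triangle parameter is non-negative whenever $T_2^*\ge\frac18$. By Lemma~\ref{lem:var}, however, its limit points are negative everywhere below the curve.}
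\end{remark}

The following questions remain open.
\begin{itemize}
\item What happens for $\theta_1<\theta_*$? Our proof gives no explicit value of $\theta_*$.
\item What are the entropy maximisers when $u\to1$ outside the sets $\cA_k$, and for general $u=O(p)$?
\item When is the entropy maximiser in Theorem~\ref{thm:mic} unique?
\end{itemize}

All proofs run along sequences of parameters. We pass to subsequences and discard null sets without comment. Error terms are uniform in the vertices, and $c,C$ denote positive constants.

\section{An upper bound on the free energy}\label{S4}

In Section~\ref{S4.1} we bound the triangle density by a functional of single rows. In Section~\ref{S4.2} we optimise row by row.

\subsection{Triangles and rows}\label{S4.1}

For $v\ge v'\ge0$, let
\[
K(v,v')=K(v',v)=\tfrac12vv'^2-\tfrac16v'^3=\tfrac16vv'(v+v')-\tfrac16v'(v-v')^2,
\]
and put $U_x=\iint K(w_x(y),w_x(y'))\,\dd y\,\dd y'$.

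\begin{lemma}\label{lem:tri}
$t\le3\int U_x\,\dd x$.
\end{lemma}

\begin{proof}
For $v_1\ge v_2\ge v_3\ge0$,
\[
K(v_1,v_2)+K(v_1,v_3)+K(v_2,v_3)-v_1v_2v_3=\tfrac16(v_2-v_3)^2(3v_1-v_2-2v_3)\ge0.
\]
Apply this to the three sides of a triangle and integrate.
\end{proof}

\subsection{The bound}\label{S4.2}

Let $m\to0$, and put $\gamma=\frac43bm$, $\Lambda=bm$ and $\ell=\log(1/m)$. For $r\in[0.815,0.818]$, define
\[
L_{00}=-(2r-\tfrac43)\Lambda,\qquad L_{01}=-(r-\tfrac13)\Lambda,\qquad L_{11}=-\tfrac23\Lambda,
\]
and put $q_{ij}=\sigma(L_{ij})$ and $\phi_{ij}=\log(1+\eee^{L_{ij}})$. We assume that $q_{00}=O(m)$. Then, eventually,
\begin{equation}\label{expo}
\ell\le0.303\Lambda,\qquad q_{01}\le\eee^{-0.4816\Lambda}\le m^{1.58},\qquad q_{11}\le m^{2.2}.
\end{equation}
Let $\eta=\Lambda^{-4}$ and $\varepsilon=\Lambda m^2(\Lambda^{-2}+m^{1/20})$. Note that $\varepsilon=o(bm^3)$, and that $\varepsilon=o(m^2)$ when $\Lambda=O(\ell)$.

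Split $W=A+Z$ into its \emph{strong} part $A=W1_{\{W>\eta\}}$ and its \emph{weak} part $Z$. Their rows are $A_x,Z_x$ and their degrees are $a_x,z_x$. Let
\[
C_0=\{x\colon a_x\le0.85m\},\qquad C_1=[0,1]\setminus C_0,\qquad \nu=|C_0|,\qquad \bar d=rm1_{C_0}+m1_{C_1}.
\]
Let $q=q_{ij}$ on $C_i\times C_j$, so that $\logit q(x,y)=\gamma-b\bar d_x-b\bar d_y$. Put $D_x=\int D(Z(x,y)\|q(x,y))\,\dd y$, where $D(\cdot\|\cdot)$ is the relative entropy of Bernoulli laws. Define
\begin{align*}
G(\nu)&=\nu^2\phi_{00}+2\nu(1-\nu)\phi_{01}+\nu br^2m^2+\tfrac13\Lambda r\nu^2q_{00}^2+\tfrac23(1-\nu)bm^2,\\
\Delta&=b\int(d-\bar d)^2+\int D+\Lambda\int_{C_0}a+b\int_{C_1}(a-m)^2.
\end{align*}

\begin{proposition}\label{prop:bound}
Uniformly over all graphons, $F(W)\le G(\nu)-c\Delta+O(\varepsilon)$.
\end{proposition}

\begin{proof}
Apply the identity $S(v)+Lv=\log(1+\eee^L)-D(v\|\sigma(L))$ with $v=Z$ and $L=\logit q$. Since $S(W)=S(A)+S(Z)$ and $2\bar dz-d^2=\bar d^2-(d-\bar d)^2-2\bar da$, we get
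\begin{equation}\label{ident}
\begin{aligned}
F(W)&=\iint\log\frac1{1-q}+\int E_x\,\dd x+\frac b3t,\\
E_x&=b\bar d^2-b(d-\bar d)^2+(\gamma-2b\bar d)a-D_x+\int S(A_x).
\end{aligned}
\end{equation}
The first integral equals the first two terms of $G(\nu)$, up to $O(\varepsilon)$. By Lemma~\ref{lem:tri}, it remains to bound $R_x=E_x+bU_x$. We use that
\begin{equation}\label{SA}
\int S(A_x)\le a\log(\eee/\eta)=O(a\log\Lambda).
\end{equation}

\paragraph{Large rows.} If $d\ge10m$, then $U\le\frac13d^2$ gives $R\le-0.4bd^2-D$. This suffices, so assume from now on that $d\le10m$.

\paragraph{The weak part.} The two expressions for $K$ give
\[
U_x\le\tfrac13a\int A_x^2+(a+\tfrac13z)\int Z_x^2.
\]
For $v,q\le\eta$ we have $D(v\|q)\ge(v-q)^2/(2\eta)$. Hence
\begin{equation}\label{Z2}
\int Z_x^2\le(1+\Lambda^{-2})\int q(x,\cdot)^2+4\Lambda^{-2}D_x.
\end{equation}
The last term contributes at most $40\Lambda^{-1}D$ to $bU$.

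\paragraph{Rows in $C_0$.} Here $\int q(x,\cdot)^2\le\nu q_{00}^2+m^{3.16}$. The weak part of $bU$ is therefore at most
\[
\tfrac13\Lambda r\nu q_{00}^2+Cbm^2(|d-rm|+a)+o(1)D+O(\varepsilon).
\]
Moreover, $Cbm^2|d-rm|\le\frac b2(d-rm)^2+O(\varepsilon)$. We also have $\frac b3a^2\le0.284\Lambda a$ and $\gamma-2brm\le-0.296\Lambda$. With \eqref{SA}, this yields
\[
R\le br^2m^2+\tfrac13\Lambda r\nu q_{00}^2-\tfrac b2(d-rm)^2-0.01\Lambda a-\tfrac12D+O(\varepsilon).
\]

\paragraph{Rows in $C_1$.} Now the weak part of $bU$ is $o(1)D+O(\varepsilon)$. Put $\beta=ba/3\in[0.28\Lambda,4\Lambda]$. For $\eta\le v\le1-\Lambda^{-1}$ we have $S(v)=O(\log\Lambda)\,v(1-v)\le\beta v(1-v)$. For larger $v$,
\[
S(v)-\beta v(1-v)\le(1-v)\Big[\log\frac{\eee}{1-v}-\beta+4\Big]\le\eee^{4-\beta}.
\]
Thus $\int S(A_x)+\frac b3a\int A_x^2\le\frac b3a^2+Cm\eee^{-\beta}$. The last term is $O(m^{2.08})$ if $a\ge0.99m$, and is $o(b(a-m)^2)$ otherwise. Consequently,
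\begin{equation}\label{R1}
R\le\tfrac23bm^2-b(d-m)^2+(\tfrac13+o(1))\,b(a-m)^2-(1-o(1))D+O(\varepsilon).
\end{equation}

To absorb the term in $(a-m)^2$, put $\bar z=\min\{z,0.15m\}$. Then
\begin{equation}\label{am}
(a-m)^2\le2(d-m)^2+2\bar z^2.
\end{equation}
This is clear if $a\ge m$ or $z\le0.15m$, and otherwise follows from $m-a\le0.15m$.

We claim that $b\bar z^2\le D+\varepsilon$. If $z\le m^{1.53}$, then $b\bar z^2\le\varepsilon$. For larger $z$ we use $D\ge z\log(z/(\eee q_{01}))$, which follows from Jensen's inequality. By \eqref{expo}, the logarithm is at least $0.017\Lambda$ when $z\ge m^{1.53}$, and at least $0.17\Lambda$ when $z\ge0.017m$. In both ranges $D\ge b\bar z^2$. Combining the claim with \eqref{R1}--\eqref{am}, we obtain
\[
R\le\tfrac23bm^2-0.2b(d-m)^2-0.06b(a-m)^2-0.1D+O(\varepsilon).
\]
Integration over $x$ completes the proof.
\end{proof}

\section{Rigidity of stationary graphons}\label{S5}

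Section~\ref{S5.1} shows that approximate blocks are exact and interchangeable. Section~\ref{S5.2} derives approximate blocks from control of the degrees. In both, $\Lambda=bm\to\infty$ and $\ell=\log(1/m)$, but $\gamma/\Lambda$ is only required to converge.

\subsection{From approximate blocks to exact blocks}\label{S5.1}

\begin{lemma}\label{lem:exact}
Let $W$ be stationary, with $\gamma/\Lambda\to\rho\in(1,2)$. Suppose that there is a partition into classes $B_0,B_1,\dots$ such that
\begin{equation}\label{sep}
\frac{d_x}m=\begin{cases}r+o(1),&x\in B_0,\\1+o(1),&x\notin B_0,\end{cases}
\qquad
\frac{\ip{w_x}{w_y}}m=\begin{cases}1+o(1),&x,y\in B_i,\ i\ge1,\\o(1),&\text{otherwise}.\end{cases}
\end{equation}
Suppose also that either $m$ is fixed and $B_0=\emptyset$, or $m\to0$, $\rho=\frac43$, $\ell\le0.303\Lambda$ and $r\in[0.815,0.818]$. Then, eventually, $W$ is constant on each $B_i\times B_l$, and the classes $B_i$ with $i\ge1$ are interchangeable cliques of equal measure $(1+o(1))m$.
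\end{lemma}

\begin{proof}
By \eqref{EL}, up to $o(1)$, the ratio $L/\Lambda$ equals $\rho-1$ inside a class $B_i$ with $i\ge1$, and $\rho-2$ between two such classes. It equals $\rho-1-r$ between such a class and $B_0$, and $\rho-2r$ inside $B_0$. Thus $c\Lambda\le|L|\le C\Lambda$. Between distinct classes $\eee^L\le\omega$, where $\omega=\eee^{-(2-\rho)\Lambda/2}$ in the first case and $\omega=\eee^{-0.48\Lambda}$ in the second. In both cases $b\omega\to0$, so $\omega=o(m)$. It follows that $m_i:=|B_i|\sim m$ for $i\ge1$.

\paragraph{Rows in one class agree.} Let $x,x'$ be in the same class, and put $f=w_x-w_{x'}$. The logits of the two rows have the same sign and have modulus at least $c\Lambda$. Since $\|W\|_{\rm op}\le2m$, \eqref{EL} gives
\[
\eee^{c\Lambda}\|f\|_2^2\le\ip f{L(x,\cdot)-L(x',\cdot)}=-b\Big(\int f\Big)^2+b\ip f{Wf}\le2\Lambda\|f\|_2^2.
\]
Hence $f=0$. We now write $W_{il},L_{il},w_i,d_i$ for the block values.

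\paragraph{The cliques are interchangeable.} It suffices to compare classes $1$ and $2$. Put
\[
\delta=m_1-m_2,\qquad v_1=W_{11}-W_{22},\qquad v_l=W_{1l}-W_{2l}\ \ (l\ne1,2),\qquad N=\sum_{l\ne2}m_l|v_l|.
\]
Subtracting term by term, we find that
\begin{gather*}
|d_1-d_2|+\big|\|w_1\|_2^2-\|w_2\|_2^2\big|\le C(N+|\delta|),\\
|\ip{w_1-w_2}{w_l}|\le C(N+|\delta|+m|v_l|)\qquad(l\ne1,2).
\end{gather*}
Insert this into \eqref{EL} and use $\sigma'(L)\le\eee^{-|L|}$. We get $|v_l|\le Cb\omega(N+|\delta|)$ for $l\ne1,2$, and $|v_1|\le Cb\eee^{-c\Lambda}(N+|\delta|)$. Summation gives $N\le o(1)(N+|\delta|)$. Hence $N=o(|\delta|)$, and $m|v_l|=o(|\delta|)$ for all $l$.

Recall that $W_{11},W_{22}\to1$, that $\omega=o(m)$, and that $|S'|\le C\Lambda$ between the values of $W$. Subtracting term by term once more, we obtain
\begin{align*}
\textstyle\int S(w_1)-\int S(w_2)&=o(\Lambda|\delta|),& d_1-d_2&=(1+o(1))\delta,\\
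\ip{w_1-w_2}d&=(2+o(1))m\delta,& \ip{w_1}{Ww_1}-\ip{w_2}{Ww_2}&=(2+o(1))m\delta.
\end{align*}
Therefore
\[
0=\Phi(w_1)-\Phi(w_2)=\big(\gamma-\Lambda-2\Lambda+\Lambda+o(\Lambda)\big)\delta=(\rho-2+o(1))\Lambda\delta.
\]
So $\delta=0$, and then $N=0$.
\end{proof}

\subsection{From degrees to approximate blocks}\label{S5.2}

\begin{proposition}\label{prop:rigid}
Let $W$ be stationary, with $m\to0$, $\gamma/\Lambda\to\frac43$, $\ell\le0.303\Lambda$ and $\ell/\Lambda\to\kappa$. Define the strong part by a threshold $\eta\to0$ with $\log(1/\eta)=o(\Lambda)$. Let $C_0,C_1$ be any partition, let $\bar d=rm1_{C_0}+m1_{C_1}$ with $r\in[0.815,0.818]$, and suppose that
\begin{equation}\label{hyp}
\int(d-\bar d)^2=o(m^3),\qquad\int_{C_0}a=o(m^2).
\end{equation}
Suppose that one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $C_0=\emptyset$ and $\lambda\ge(\frac13-o(1))bm^2$;
\item[{\rm(ii)}] $\liminf|C_0|>0$, $\lim r\ge r_*$ and $\kappa=2\lim r-\frac43$.
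\end{itemize}
Then Lemma~\ref{lem:exact} applies. In case {\rm(i)} $B_0=\emptyset$. If $|C_1|=o(m)$, then $B_0$ is the only class.
\end{proposition}

\begin{proof}
Let $f$ be a row of $W$, so that $\Phi(f)=\lambda\ge\Phi(0)=0$. Since $\ip f{Wf}\le\ip fd$,
\[
0\le S\Big(\int f\Big)+\gamma\int f-\frac b2\Big(\int f\Big)^2.
\]
This forces $\int f\le4m$.

Call a value of $f$ strong if it exceeds $\eta$, and weak otherwise. Let $ms_1$ be the strong mass of $f$ in $C_1$, $ms_2$ its weak mass in $C_0$, $ms_3$ its weak mass in $C_1$, and $ms_4$ its strong mass in $C_0$. By Jensen's inequality,
\[
\int S(f)\le m\ell(s_2+s_3)+o(\Lambda m).
\]
By \eqref{hyp} and Cauchy-Schwarz, $\ip fd=\ip f{\bar d}+o(m^2)$, and the same holds for any part of $f$.

Let $g$ be the strong part of $f$ on $C_1$. In $\ip f{Wf}$, the weak values of $f$ and of $W$ contribute $O(\eta m^2)$, and the strong values of $W$ at $C_0$ contribute $o(m^2)$. Hence
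\[
\ip f{Wf}=\ip g{Wg}+o(m^2),\qquad
\ip g{Wg}\le\min\Big\{\Big(\int g\Big)^2,\ip gd\Big\}=m^2\min\{s_1^2,s_1\}+o(m^2).
\]
Writing $r$ also for its limit, we arrive at $\lambda/(bm^2)\le P+o(1)$, where
\[
P=\tfrac13s_1+(\tfrac43-r+\kappa)s_2+(\tfrac13+\kappa)s_3+(\tfrac43-r)s_4-\tfrac12\Big(\sum_is_i\Big)^2+\tfrac12\min\{s_1^2,s_1\}.
\]

In case (ii), the coefficient of $s_2$ is $r$, and those of $s_3$ and $s_4$ are smaller. For fixed $s_1$, the unique maximum is therefore at $s_3=s_4=0$ and $s_2=(r-s_1)_+$. Its value is $\frac13s_1+\frac12(r-s_1)_+^2$ on $[0,1]$, which is convex and lies strictly below its chord. For $s_1\ge1$ its value is $\frac56s_1-\frac12s_1^2$, which is decreasing. So $\max P=\frac12r^2\ge\frac13$. The maximum is attained only at $(0,r,0,0)$ and, if $r=r_*$, at $(1,0,0,0)$. The test function $(rm/|C_0|)1_{C_0}$ gives $\lambda\ge(\frac12r^2-o(1))bm^2$.

In case (i), $s_2=s_4=0$. Since $\frac12(\frac13+\kappa)^2<\frac13$, the same argument shows that $P$ has the unique maximiser $(1,0,0,0)$, with value $\frac13$.

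In both cases, therefore, every row is within $o(1)$ of a maximiser of $P$, and the inequalities above are asymptotically tight. Let $B_0$ consist of the vertices with rows near $(0,r,0,0)$. These rows have inner product $o(m)$ with every row. All other rows satisfy
\[
\int f\sim m,\qquad\ip f{W(1-f)}=o(m^2),\qquad\ip f{hf}=o(m^2).
\]
Let $f,f'$ be two such rows. If $0\le I\le\min\{f,f'\}$ and $0\le J\le\min\{1-f,f'\}$, then
\[
\int I\int J=\ip I{WJ}+\ip I{hJ}\le\ip f{W(1-f)}+\ip{f'}{hf'}=o(m^2).
\]
The choice $f'=I=f$ and $J=f(1-f)$ gives $\|f\|_2^2\sim m$. The choice $I=\min\{f,f'\}$ and $J=f'-I$ shows that either $\ip f{f'}=o(m)$ or $\|f-f'\|_1=o(m)$. Hence $\|f-f'\|_1\le m$ is an equivalence relation, and its classes satisfy \eqref{sep}. Finally, if $|C_1|=o(m)$, then $s_1=o(1)$ for every row.
\end{proof}

\section{Proof of Theorems~\ref{thm:can} and~\ref{thm:eq}}\label{S6}

Take any sequence of parameters with $\alpha\to\infty$, and any sequence of maximisers. To prove that $\theta_*$ exists, it suffices to show that the maximisers are balanced along a subsequence. We may assume that $b>0$.

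On constants, $F$ is strictly concave, with maximiser $\bar p$ given by
\begin{equation}\label{pbar}
\logit\bar p=\gamma-b(2\bar p-\bar p^2).
\end{equation}
Either $\bar p\to0$, or $b\to\infty$ and $\alpha/b\to\varsigma\in[0,1)$. Sections~\ref{S6.1}--\ref{S6.3} treat these cases, and Section~\ref{S6.4} completes the proofs.

\subsection{The case $\bar p\to0$}\label{S6.1}

Put $\omega_0=b\bar p/\log(1/\bar p)$ and $m=3\gamma/(4b)$.

\paragraph{The range $\omega_0\ge2.721$.} By \eqref{pbar}, $m\asymp\bar p$ and $\gamma/\ell=(2\omega_0-1)(1+o(1))\ge4.44$. Define $r_0$ by $\sigma(\gamma-2br_0m)=r_0m$. Then
\begin{equation}\label{r0}
r_0=\tfrac23(1+\ell/\gamma)+o(1)\le0.818.
\end{equation}
We apply Proposition~\ref{prop:bound} with $r=\max\{r_0,0.815\}$, for which $q_{00}\le rm$. The disjoint union of $\lceil1/m\rceil$ equal cliques has $F=\frac23bm^2-O(bm^4)=G(0)-O(\varepsilon)$. If $r=r_0$, then the constant $rm$ has $F=G(1)$.

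If $r_0\le0.815$, then $r^2<\frac23-0.002$, and so $G(\nu)\le G(0)-c\nu bm^2$. Hence $\nu=o(m)$ and $\Delta=O(\varepsilon)$.

If $r_0>0.815$, then $\Lambda=O(\ell)$, $\varepsilon=o(m^2)$ and $G''\ge m$. Thus
\begin{equation}\label{canmax}
F(W)\le\max\{G(0),G(1)\}-\tfrac m2\nu(1-\nu)-c\Delta+o(m^2).
\end{equation}
Hence $\nu(1-\nu)=o(m)$ and $\Delta=o(m^2)$. Since $G(1)-G(0)=(r^2-\frac23+o(1))bm^2$, the case $\nu\to1$ requires $\lim r\ge r_*$, and the case $\nu\to0$ requires $\lim r\le r_*$.

If $1-\nu=o(m)$, then Proposition~\ref{prop:rigid}(ii) shows that $W$ is constant.

If $\nu=o(m)$, then \eqref{hyp} remains true after we move $C_0$ into $C_1$. The bound on $\Delta$ gives $p\sim m$ and $\iint Z=o(m)$. By Jensen's inequality and \eqref{SA}, $S(W)=o(\Lambda m)$. Therefore
\[
\lambda=\tfrac32F(W)-\tfrac12\big(S(W)+\gamma p\big)\ge(\tfrac13-o(1))bm^2.
\]
By Proposition~\ref{prop:rigid}(i), $h$ is $k$-balanced with $k\sim1/m=8|\theta_2|/\gamma$.

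By \eqref{r0}, $\lim r_0=r_*$ exactly when $\gamma/\ell\to2+\sqrt6=4.449\ldots$. So the maximiser is constant if $\lim\gamma/\ell$ is below this value, and is non-constant if the limit is above it.

\paragraph{The range $\omega_0<2.721$.} Keep $\bar p$ fixed, and move $(\gamma,b)$ along the line \eqref{pbar}. At $b=0$ the unique maximiser is the constant $\bar p$. The same is true at $\omega_0=2.721$, where $\gamma/\ell\to4.442$. Since $F(W)-F(\bar p)$ is affine along the line, it is true in between.

\subsection{The case $\alpha/b\to\varsigma\in(0,1)$}\label{S6.2}

We use the following consequence of the theorems of Bollob\'as and Razborov~\cite{B,R}; see \cite[Section 2.2]{YRF}. For $\varsigma\in(0,1)$, every maximiser of $\varsigma T_1-\frac13T_2$ is a Tur\'an graphon with $2\le k<\infty$ blocks. By compactness, $h$ converges to such a graphon. As the limit takes only the values $0$ and $1$, the convergence holds in $L^1$ after relabelling.

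Put $m=1/k$ and $\rho=k(1-\varsigma)$. Comparison with $k\pm1$ blocks gives
\begin{equation}\label{rho}
\frac23\cdot\frac{2k+1}{k+1}\le\rho\le\frac23\cdot\frac{2k-1}{k-1}.
\end{equation}
Together with $\varsigma>0$, this implies $1<\rho<2$. If $ms_i$ is the mass of $f$ in the $i$-th Tur\'an block, then, uniformly in $f$,
\[
\frac{\Phi(f)}{bm^2}=(\rho-1)\sum_is_i-\sum_{i<l}s_is_l+o(1).
\]
The main term is affine in each $s_i\in[0,1]$. At a corner with $n$ ones it equals $(\rho-1)n-\binom n2$, which is largest only for $n=1$. No two of these corners are adjacent, so they are the only maximisers. Every row is therefore close in $L^1$ to the indicator of one block, which gives \eqref{sep}. By Lemma~\ref{lem:exact}, $h$ is $k$-balanced.

\subsection{The case $\alpha/b\to0$}\label{S6.3}

Here we work with $h$ itself. Up to a constant,
\[
\Phi(1-f)=\tilde\Phi(f):=\int S(f)+\alpha\int f-\frac b2\ip f{hf},
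\]
and \eqref{EL} reads $\logit h(x,y)=\alpha-b\ip{h_x}{h_y}$.

Comparison with the complete bipartite graphon gives $\frac b3T_2\le\log2+\alpha(T_1-\frac12)$. By Goodman's bound $T_2\ge T_1(2T_1-1)$, we get $T_1\to\frac12$ and $bT_2=o(\alpha)$. So $h$ converges in $L^1$ to the complete bipartite graphon, and $\tilde\Phi(h_x)\sim\alpha/2$. Every row thus has $\int h_x\ge\frac12-o(1)$ and $\ip{h_x}{hh_x}=o(1)$, and is close to the indicator of one side. This defines two classes $B_1,B_2$, of measures $m_1,m_2\to\frac12$. Inside the classes $\logit h\le-b/4$, and hence between them $\logit h=\alpha-o(1)$.

Let $x,x'\in B_1$, and split $f=h_x-h_{x'}$ into its parts $f_1,f_2$ on $B_1,B_2$. Then
\[
\eee^{b/4}\|f_1\|_2^2+4\|f_2\|_2^2\le-b\ip f{hf}\le2b\|f_1\|_2\|f_2\|_2+b\eee^{-b/4}\|f\|_2^2,
\]
so $f=0$. The same holds for $B_2$. With $\delta=m_1-m_2$, the Euler-Lagrange equation now gives $|h_{11}-h_{22}|\le Cb\eee^{-b/4}|\delta|$. It also gives
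\[
\tilde\Phi(h_i)=m_i\chi(h_{ii})+m_{3-i}\chi(h_{12}),\qquad\chi(v)=S(v)+\tfrac v2(\alpha+\logit v).
\]
Here $\chi(h_{12})\sim\alpha$, $\chi(h_{ii})=o(1)$, and $\chi'=O(b)$ between $h_{11}$ and $h_{22}$. Thus $0=\tilde\Phi(h_1)-\tilde\Phi(h_2)=-(1+o(1))\alpha\delta$, and $h$ is $2$-balanced.

\subsection{Completion of the proofs}\label{S6.4}

\begin{proof}[Proof of Theorem~\ref{thm:can}]
The three cases above prove that $\theta_*$ exists. In the last two, $\gamma\ge c\theta_1$ and $k\ge2$. In the first, suppose that $\gamma\ge1$. Then $b\sim\alpha$, so $\log\theta_1=\ell+\log\gamma+O(1)$. By \eqref{pbar}, $\log\theta_1\sim\log(1/\bar p)$ when $\omega_0$ is bounded. The threshold found in Section~\ref{S6.1} therefore gives (a) and (b).

By \eqref{rho}, $k$ blocks occur in the limit only for $a_{k-1}\le\theta_1/|\theta_2|\le a_k$, where $a_1=0$. Fix a short interval of slopes around $a_k$ and a sufficiently negative $\theta_2$. On this interval the maximisers have $k$ or $k+1$ blocks, and their edge densities are close to the two Tur\'an values. Only $k$ occurs at the left end, and only $k+1$ at the right end. The sets on which the two cases occur are closed, so they intersect. At a common point $\psi$ has two distinct subgradients, which proves (c).
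\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
(a) Let $\theta_1/|\theta_2|$ range over a small open interval around the midpoint of $(a_{k-1},a_k)$, and let $b>b_0$ with $b_0$ large. On this open set of parameters every maximiser is $k$-balanced, with logits at least $cb$ inside the cliques and at most $-cb$ between them. By \eqref{EL}, the distance between the values of two maximisers is at most $Cb\eee^{-cb}$ times itself. So the maximiser $h_\theta$ is unique, and hence is continuous in $\theta$.

The map $\theta\mapsto T(h_\theta)$ is injective. Indeed, $T(h_\theta)$ determines $h_\theta$ by \eqref{bal}, and the two distinct values of $h_\theta$ determine $(\gamma,b)$ by \eqref{EL}. By invariance of domain, the image $\cA_k$ is open. The claims follow from Lemma~\ref{lem:var} and Section~\ref{S6.2}.

(b) Let $\theta$ attain the infimum defining $\hat s(T^*)$. By Lemma~\ref{lem:var}, some $\theta$-maximiser has edge density at least $T_1^*$. If $\theta_2<0$, then \eqref{EL} gives $h\le\sigma(2\theta_1)$, so $\theta_1\ge\theta_*$. For either sign of $\theta_2$, all $\theta$-maximisers are therefore balanced.

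Averaging over these maximisers gives $\hat s(T^*)\le\hsbal(T^*)$, and the reverse inequality holds because $\hat s$ is concave. If $s_\infty=0$, then an entropy maximiser is a $\theta$-maximiser, so $\sbal=s=\hat s$ at $T^*$. The converse follows from $\sbal\le s\le\hat s$.

Finally, by \cite[Theorem 3.2]{CD}, the model with parameter $\theta$ stays close to the $\theta$-maximisers outside an event of probability $\eee^{-cn^2}$. Along a subsequence with $\theta^{(n)}\to\theta$, the probabilities under $\mathrm P_{\rm can}$ differ from those under this model by factors $\eee^{o(n^2)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mic}}\label{S7}

In Section~\ref{S7.1} we construct a competitor, and in Section~\ref{S7.2} we use it to control the rows of an entropy maximiser. In Section~\ref{S7.3} we find the Lagrange multipliers, and in Section~\ref{S7.4} we compute $s_\infty$. The triangle constraint can be written as
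\begin{equation}\label{tc}
t-p^3-3\int(d-p)^2=up^2,\qquad\text{or}\qquad Q=(3-u)p^2-p^3.
\end{equation}

\subsection{A competitor}\label{S7.1}

We choose $m,r,\Lambda$ and $\xi=1-\nu_0$ such that, in the notation of Section~\ref{S4.2},
\begin{equation}\label{par}
\begin{gathered}
m(\xi+\nu_0r)=p,\qquad\xi m^2\big[1-3\nu_0(1-r)^2\big]=up^2,\\
q_{00}=rm/\nu_0,\qquad(\tfrac23-r^2)\Lambda=2r.
\end{gathered}
\end{equation}
Given the first equation, the second is equivalent to $m^2(2\xi+3\nu_0r^2)=(3-u)p^2$. At $r=r_*$ these two equations have the solution $(m_*,\xi_*)$. For $r$ near $r_*$ they give $u$ as a function of $\xi\in[0,1]$ with positive derivative, and so they determine $(m,\xi)$ continuously. The third equation determines $\Lambda\asymp\ell$. The fourth then has a solution $r\to r_*$, by the intermediate value theorem. Thus $m\sim m_*$, $\xi\sim\xi_*$ and $\liminf\nu_0>0$. Our hypotheses say that $\xi/m\to\infty$ or $\xi/m\to j_0$.

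Put $b=\Lambda/m$ and $\gamma=\frac43\Lambda$. The last two equations in \eqref{par} give $G'(\nu_0)=O(m^{1.58})$. Since $G''=O(m)$,
\begin{equation}\label{flat}
|G(\nu)-G(\nu_0)|\le Cm(\nu-\nu_0)^2+Cm^{2.16}.
\end{equation}

Let $k$ be the integer nearest to $\xi/m$, and put $\vartheta=|km/\xi-1|+m^{0.58}$. Then $\vartheta\to0$ and $\xi\vartheta^2=o(m)$. Define $W^*$ as follows. It has $k$ blocks of measure $(1+e)m$, with value $1$ inside them and $0$ between them. The remaining set has measure $\nu'$, with value $r'm/\nu'$ inside it and value $q_{01}$ towards the $k$ blocks.

Consider the map from $(e,r')$ to the following two quantities of $W^*$: the edge density divided by $m$, and the left-hand side of the first equation in \eqref{tc} divided by $\xi m^2$. With $\xi'=1-\nu'=km(1+e)$, this map equals
\[
\Big(\xi'(1+e)+\nu'r',\ \ \frac{\xi'}\xi\big[(1+e)^2-3\nu'(1+e-r')^2\big]\Big),
\]
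up to errors $O(\xi m^{0.58})$ and $O(m^{0.58})$ in $C^2$. At $(0,r)$ it misses the required values by $O(\xi\vartheta)$ and $O(\vartheta)$, and its Jacobian determinant is $\nu_0(8-12r_*)+o(1)$, which is bounded away from $0$. By the inverse function theorem, $W^*$ meets both constraints exactly for some $e=O(\vartheta)$ and $r'=r+O(\xi\vartheta)$. This also shows that $T^*\in\operatorname{int}\cR$.

We evaluate $F(W^*)$ by \eqref{ident}. The degrees differ from $\bar d$ by $O(m\vartheta)$ on the $k$ blocks, and by $O(m\xi\vartheta)$ on the rest. Moreover, $\int D=o(m^2)$ and $t\ge\xi'(1+e)^2m^2+(r'm)^3$. With \eqref{flat}, this gives
\begin{equation}\label{comp}
F(W^*)\ge G(\nu')-O(bm^2\xi\vartheta^2)-o(bm^3)=G(\nu_0)-o(bm^3).
\end{equation}

\subsection{The rows of an entropy maximiser}\label{S7.2}

Let $1-W$ be an entropy maximiser. Then $F(W)\ge F(W^*)$, so Proposition~\ref{prop:bound} and \eqref{flat}--\eqref{comp} give
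\[
c\Delta\le Cm(\nu-\nu_0)^2+o(bm^3).
\]
The edge constraint reads $m(1-r)(\nu-\nu_0)=\int(d-\bar d)$. It implies that $m(\nu-\nu_0)^2\le C\Delta/\Lambda$. Since $\Lambda\to\infty$, we conclude that
\begin{equation}\label{close}
\Delta=o(bm^3),\qquad(\nu-\nu_0)^2=o(m),\qquad F(W)=G(\nu)+o(bm^3)=G(\nu_0)+o(bm^3).
\end{equation}
In particular, \eqref{hyp} holds. Also, by \eqref{par},
\begin{equation}\label{ent}
S(W)=G(\nu_0)-\gamma p+\tfrac b3Q+o(m)=\nu_0rm\log\frac{\eee\nu_0}{rm}+o(m).
\end{equation}

Put $\bar\xi=|C_1|$, and write $\approx$ for equality up to $o(m^2(\bar\xi+m))$. By Cauchy-Schwarz,
\begin{equation}\label{C1}
m\int_{C_1}\big(|d-m|+|a-m|\big)\approx0,\qquad\int(d-p)^2\approx\bar\xi(1-\bar\xi)(1-r)^2m^2.
\end{equation}
Inserting \eqref{close} and \eqref{SA} into \eqref{ident}, we get $t\approx(rm)^3+\bar\xi m^2$. Since $p^3-(rm)^3=O(\xi m^3)$, \eqref{tc} and \eqref{par} now give
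\[
\bar\xi\big[1-3(1-\bar\xi)(1-r)^2\big]=\xi\big[1-3(1-\xi)(1-r)^2\big]+o(\bar\xi+\xi).
\]
The left-hand side has derivative at least $0.89$ in $\bar\xi$. Hence $\bar\xi\sim\xi$.

Next we locate the triangles. We have $\tau_x\le2a_xd_x+\ip{Z_x}{WZ_x}$, so
\[
\int_{C_0}\tau\le2\int_{C_0}ad+\int d_x\|Z_x\|_2^2\,\dd x\le(rm)^3+o(m^3).
\]
The last step uses \eqref{close}, together with \eqref{Z2} on $\{d\le10m\}$ and the bound $\int_{\{d>10m\}}d^2=o(m^3)$. Since $\tau_x\le d_x^2$, it follows that $\int_{C_1}\tau\approx\bar\xi m^2$.

Furthermore, $\iint_{C_1\times C_0}W\le\int_{C_1}z+\int_{C_0}a=o(\xi m)$. The function $g=W1_{C_1}\le d$ satisfies $\|g\|_2^2\le m\int g+\|d-\bar d\|_2\|g\|_2$, so $\|g\|_2^2=O(\xi m^2)$. Therefore
\[
\int_{C_1}\ip{w_x}d\,\dd x=\ip gd\approx\ip g{\bar d}\approx\bar\xi m^2.
\]
By \eqref{C1}, \eqref{SA} and Jensen's inequality, the mean of $\int S(w_x)$ over $C_1$ is $o(\Lambda m)$. The corresponding means over $C_0$ follow by subtraction from $\int d^2$ and \eqref{ent}. In summary, the vector
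\[
V_x=\Big(\int S(w_x),\ d_x,\ d_x^2+2\ip{w_x}d-\tau_x\Big)
\]
has mean $(r\ell m,rm,3r^2m^2)$ over $C_0$ and mean $(0,m,2m^2)$ over $C_1$. The errors in the three coordinates are $o(\Lambda m)$, $o(m)$ and $o(m^2)$.

\subsection{Lagrange multipliers and block structure}\label{S7.3}

We perturb $W$ in two ways. First, replace $Z$ by $(1+e_1)Z$. Second, give the vertices the probability density $1+e_2(1_{C_1}/\bar\xi-1_{C_0}/\nu)$. The quantities $S,p,Q$ are continuously differentiable in $(e_1,e_2)$ near $0$, because $Z\le\eta<1$.

The derivatives in $e_1$ are
\[
S(Z)+\iint\log(1-Z),\qquad\iint Z,\qquad6\int zd-3\iint Z(x,y)\ip{w_x}{w_y},
\]
where the last integral is at most $\eta\int d^2$. The derivatives in $e_2$ are $2$, $2$ and $3$ times the differences between the two means of $V$. Since $3r^2\to2$, we have, with the same errors as above,
\[
\partial_{e_1}(S,p,Q)=\nu_0rm\,(\ell,\,1,\,6rm),\qquad
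\partial_{e_2}(S,p,Q)=2m\,(-r\ell,\,1-r,\,0).
\]
The Jacobian of $(p/m,Q/m^2)$ thus has a non-singular limit. So there is a unique pair $(\gamma',b')$ for which both derivatives of $F_{\gamma',b'}$ vanish. It satisfies
\[
\ell+\gamma'-2b'rm=o(\Lambda),\qquad(1-r)\gamma'-r\ell=o(\Lambda).
\]
Because $\ell\sim(2r-\frac43)\Lambda$ and $r^2\to\frac23$, this gives $\gamma'\sim\gamma$ and $b'\sim b$.

Now add a block of measure $\epsilon$ with an arbitrary row $f$, as in Lemma~\ref{lem:stat}. By the implicit function theorem, both constraints can be restored with $e_1,e_2$ depending differentiably on $\epsilon$. The entropy cannot increase, so $\partial_\epsilon F_{\gamma',b'}\le0$. Thus $W$ is stationary for $(\gamma',b')$, and Proposition~\ref{prop:rigid}(ii) applies.

We conclude that $W$ consists of a block $B_0$ and $j$ interchangeable cliques of measure $(1+o(1))m$, with the limiting values found in the proof of Lemma~\ref{lem:exact}. The union of the cliques is $C_1$, so $j\sim\bar\xi/m\sim\xi_*/m_*$. This proves the structural part of the theorem.

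\subsection{The relative entropy}\label{S7.4}

We show that
\begin{equation}\label{hats}
2\hat s(T^*)=\nu_0S(rm)+o(m).
\end{equation}
Together with \eqref{ent} and Lemma~\ref{lem:var}, this gives $2s_\infty=\nu_0rm\log(1/\nu_0)+o(m)$, which is \eqref{sinf}.

\paragraph{Upper bound.} Put $\gamma''=\gamma+\kappa'$ with $\kappa'=O(1)$, and let $H(v)=S(v)+\gamma''v-bv^2$. Since $\gamma''/\ell\to2+\sqrt6$, the bound \eqref{canmax} applies at $(\gamma'',b)$. It gives
\[
\max F_{\gamma'',b}\le\max\Big\{\max_vH(v),\ \frac{3\gamma''^2}{8b}\Big\}+o(m).
\]
We have $H'(rm)=O(1)$, $H''\le-2b$ and $1/b=o(m)$. So, up to $o(m)$, the two entries equal $H(rm)$ and $\gamma''m-\frac23bm^2$. By \eqref{par}, these two numbers differ by $O(m)$ at $\kappa'=0$. Their slopes in $\kappa'$ are $rm$ and $m$, so we can choose $\kappa'=O(1)$ to make them equal. Their common value is then their average with weights $\nu_0$ and $\xi$, which is
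\[
\nu_0S(rm)+\gamma''p-\tfrac b3Q+o(m).
\]
Since $2\hat s(T^*)\le\max F_{\gamma'',b}-\gamma''p+\frac b3Q$, the upper bound in \eqref{hats} follows.

\paragraph{Lower bound.} If $\xi\to0$, then $\hat s\ge s$ and \eqref{ent} suffice. Otherwise, consider a union of $\lceil1/m\rceil$ equal cliques with weight $\xi''$, and the constant $r''m$ with weight $1-\xi''$. The weighted mean of $(p/m,Q/m^2)$ is
\[
\big(\xi''+(1-\xi'')r'',\ 2\xi''+3(1-\xi'')r''^2\big)+O(m).
\]
At $(\xi,r)$ this misses the required values by $O(m)$, and the Jacobian determinant is $6\nu_0r(1-r)+o(1)$. So the constraints are met on average for some $(\xi'',r'')=(\xi,r)+O(m)$. By concavity of $\hat s$,
\[
2\hat s(T^*)\ge(1-\xi'')S(r''m)=\nu_0S(rm)+o(m).
\]
This proves \eqref{hats} and completes the proof of Theorem~\ref{thm:mic}.\qed

\begin{thebibliography}{99}

\bibitem{BD} S.~Bhattacharya and A.~Dembo, Upper tail for homomorphism counts in constrained sparse random graphs, \emph{Random Structures Algorithms} 59 (2021).

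\bibitem{B} B.~Bollob\'as, Relations between sets of complete subgraphs, in: \emph{Proceedings of the Fifth British Combinatorial Conference}, 1976.

\bibitem{CD} S.~Chatterjee and P.~Diaconis, Estimating and understanding exponential random graph models, \emph{Ann.\ Statist.} 41 (2013).

\bibitem{CV} S.~Chatterjee and S.R.S.~Varadhan, The large deviation principle for the Erd\H{o}s-R\'enyi random graph, \emph{European J.\ Combin.} 32 (2011).

\bibitem{DS} W.~DiCarlo and L.~Sadun, Tripodal structure in undersaturated random graphs, arXiv:2508.16797.

\bibitem{G} A.W.~Goodman, On sets of acquaintances and strangers at any party, \emph{Amer.\ Math.\ Monthly} 66 (1959).

\bibitem{HMRS} F.~den Hollander, M.~Mandjes, A.~Roccaverde and N.J.~Starreveld, Ensemble equivalence for dense graphs, arXiv:1703.08058.

\bibitem{HMRS2} F.~den Hollander, M.~Mandjes, A.~Roccaverde and N.J.~Starreveld, Breaking of ensemble equivalence for perturbed Erd\H{o}s-R\'enyi random graphs, arXiv:1807.07750.

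\bibitem{HM} F.~den Hollander and M.~Markering, Breaking of ensemble equivalence for dense random graphs under a single constraint, arXiv:2107.04351.

\bibitem{HL} D.~Huang and S.~Li, The lower tail of triangle counts in sparse random graphs, arXiv:2610.32879.

\bibitem{KRRS} R.~Kenyon, C.~Radin, K.~Ren and L.~Sadun, The phases of large networks with edge and triangle constraints, arXiv:1701.04444.

\bibitem{KP} M.~Kwan and H.T.~Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233.

\bibitem{NRS1} J.~Neeman, C.~Radin and L.~Sadun, Typical large graphs with given edge and triangle densities, arXiv:2110.14052.

\bibitem{NRS2} J.~Neeman, C.~Radin and L.~Sadun, Existence of a symmetric bipodal phase in the edge-triangle model, arXiv:2211.10498.

\bibitem{RS13} C.~Radin and L.~Sadun, Phase transitions in a complex network, arXiv:1301.1256.

\bibitem{RS24} C.~Radin and L.~Sadun, Emergence in graphs with near-extreme constraints, arXiv:2411.14556.

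\bibitem{R} A.~Razborov, On the minimal density of triangles in graphs, \emph{Combin.\ Probab.\ Comput.} 17 (2008).

\bibitem{T} H.~Touchette, Equivalence and nonequivalence of ensembles: thermodynamic, macrostate, and measure levels, \emph{J.\ Stat.\ Phys.} 159 (2015).

\bibitem{YRF} M.~Yin, A.~Rinaldo and S.~Fadnavis, Asymptotic quantization of exponential random graphs, arXiv:1311.1738.

\end{thebibliography}

\end{document}
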